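\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HFp}{HF^+}
\newcommand{\HFinf}{HF^\infty}
\newcommand{\Comb}{\mathbb H^+}
\newcommand{\Fun}{\mathbb M}
\newcommand{\CA}{\mathbb A}
\newcommand{\CB}{\mathbb B}
\newcommand{\Tower}{\mathcal T^+_0}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\spinct}{\mathfrak t}
\newcommand{\mCP}{\overline{\mathbb{CP}}{}^2}

\title[Floer homology of plumbings by deletion and contraction]
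{On the Floer homology of plumbed three-manifolds,\\
by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ozsv\'ath and Szab\'o which
computes the Heegaard Floer homology of the boundary of a
negative-definite plumbing of spheres with at most one bad vertex.
Blowing up a point where two spheres meet relates the plumbing graph to
two graphs with fewer edges, so the only lattices we need to examine are
diagonal. The proof works over the integers without determining the signs
in the surgery exact sequence.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{HolDisk} and~\cite{HolDiskFour}, Ozsv\'ath and Szab\'o introduced
the Heegaard Floer homology of three-manifolds and the maps induced on it
by cobordisms. In~\cite{Plumb}, they used these maps to express $\HFp$ of
a large class of plumbed three-manifolds in terms of the plumbing graph.
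That theorem was the starting point for N\'emethi's lattice
cohomology~\cite{NemLattice}. The purpose of this paper is to give it a
simpler proof. We begin by recalling the statement.

Let $G$ be a finite graph with an integer weight $m(v)$ at each vertex
$v$. Write $d(v)$ for the degree of $v$ and $|G|$ for the number of
vertices. Let $X(G)$ be the corresponding plumbing of disk bundles over
spheres (a boundary connected sum, if $G$ is disconnected), and let $Y(G)$
be its boundary. We use the same letter for a vertex, its sphere, and the
homology class of that sphere. When $G$ is a forest, the vertices form a
basis of $H_2(X(G);\Z)$ in which $v\cdot v=m(v)$, while distinct vertices
pair to one if they are adjacent and to zero if not.

\begin{defn}
We call $G$ a \emph{negative-definite graph} if it is a forest and this
form is negative definite. A vertex $v$ is \emph{bad} if $m(v)+d(v)>0$.
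\end{defn}

For such a graph, $Y(G)$ is a rational homology sphere. The first Chern
class identifies $\SpinC(X(G))$ with the set $\Char(G)$ of characteristic
vectors, that is, homomorphisms $K\colon H_2(X(G);\Z)\to\Z$ with
$K(v)\equiv m(v)\pmod 2$ for all $v$. Those which restrict to a given
$\spinct\in\SpinC(Y(G))$ form a single orbit $\Char_\spinct(G)$ under
translation by the classes $2\PD[v]$.

Let $\Tower=\Z[U,U^{-1}]/U\Z[U]$, with $U^{-i}$ in degree $2i$, and let
$\Fun(G)$ be the $\Z[U]$-module of finitely supported functions
$\phi\colon\Char(G)\to\Tower$. A function has degree $\delta$ if each
value $\phi(K)$ has degree $\delta+(K^2+|G|)/4$. Let
$\Comb(G)\subset\Fun(G)$ consist of the functions which satisfy the
\emph{adjunction relations}
\begin{equation}\label{eq:Adj}
U^r\phi(K+2\PD[u])=U^s\phi(K)
\end{equation}
for all $K$, all vertices $u$, and all integers $r,s\geq0$ with
\[
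r-s=\frac{K(u)+m(u)}{2}=\frac{(K+2\PD[u])^2-K^2}{8}.
\]
(In~\cite{Plumb} one of $r,s$ is taken to be zero, which gives an
equivalent condition.) The module $\Comb(G)$ is the direct sum of the
submodules $\Comb(G,\spinct)$ of functions supported on
$\Char_\spinct(G)$.

\begin{theorem}[Ozsv\'ath--Szab\'o {\cite[Theorem 1.2]{Plumb}}]
\label{thm:Main}
If $G$ is a negative-definite graph with at most one bad vertex, then for
every $\SpinC$ structure $\spinct$ the absolutely graded $\Z[U]$-modules
$\HFp(-Y(G),\spinct)$ and $\Comb(G,\spinct)$ are isomorphic.
\end{theorem}

The original proof lowers the weights until $m(v)<-d(v)$ at every vertex.
It then has to determine the size of $\Comb(G)$ for these graphs, which it
does by a recursive count of short characteristic vectors, resting on a
path algorithm \cite[Lemma 2.7 and Proposition 3.2]{Plumb}.
N\'emethi~\cite{NemAR} extended the theorem to almost rational graphs,
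obtaining the initial case from the theory of rational singularities.
Another route is to prove that $\Comb$ has its own surgery exact sequence
(Greene~\cite{Greene}, N\'emethi~\cite{NemExact}) and is invariant under
blowing down; compare the instanton version in~\cite{ABDS}. More general
results, over $\Z/2\Z$, have been obtained from the link surgery formula
by Ozsv\'ath, Stipsicz and Szab\'o~\cite{OSS} and by Zemke~\cite{Zemke}.

We remove edges instead. Blowing up the point where two adjacent spheres
meet gives a surgery triple consisting of $G$, a graph in which the edge
is deleted, and a graph in which it is contracted. Neither operation
increases the number of bad vertices. Once the natural map
$\HFp(-Y(G))\to\Comb(G)$ is known to be injective, which takes little
work, its surjectivity follows by induction on the number of edges. The
induction starts from graphs with no edges, where the lattice is diagonal
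and $\Comb$ can be seen at a glance.

As a result we need no count of vectors, no rationality criterion, and
neither exactness nor blow-down invariance for $\Comb$. We also do without
$\widehat{HF}$, the vanishing theorem for cobordisms with $b_2^+>0$, and
the choice of signs in \cite[Section 2.1]{Plumb}. The inductive step is
worth stating separately.

\begin{cor}\label{cor:DelCon}
Let $G$ be as in Theorem~\ref{thm:Main}, and let $vw$ be an edge. Form
$G'$ by deleting the edge and lowering $m(v)$ and $m(w)$ by one. Form
$G''$ by contracting the edge to a vertex of weight $m(v)+m(w)-2$. Then
there is a short exact sequence of $\Z[U]$-modules
\[
0\longrightarrow\HFp(-Y(G))\longrightarrow\HFp(-Y(G'))
\longrightarrow\HFp(-Y(G''))\longrightarrow0.
\]
\end{cor}

Several ingredients come from earlier work. The map $T^+$ below and the
method of comparing it with a surgery sequence are due to Ozsv\'ath and
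Szab\'o. In the case of a point lying on only one sphere,
Proposition~\ref{prop:Diagram} and Lemma~\ref{lemma:Algebra} are versions
of \cite[Lemmas 2.9 and 2.10]{Plumb}, with the formulas written as
in~\cite{Greene}. The induction in Proposition~\ref{prop:Injective}
follows the pattern of \cite[Lemma 2.6 and Proposition 2.8]{Plumb}. We
prove all of these statements here. The moves on an edge belong to
Neumann's plumbing calculus~\cite{Neumann}, and deletion and contraction
were used in Floer homology, for the black graphs of alternating links,
in~\cite{Double}. We have not found the reduction of
Theorem~\ref{thm:Main} to graphs without edges, or our treatment of signs,
in the literature.

Theorem~\ref{thm:Main} and Corollary~\ref{cor:DelCon} are proved in
Section~\ref{sec:Proof}. Section~\ref{sec:Example} gives an example.

\section{Proof of Theorem~\ref{thm:Main}}
\label{sec:Proof}

We first list the general properties of Floer homology that we use, and
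then state the theorem in a more precise form. Coefficients are in $\Z$.
We take these properties as published, as does~\cite{Plumb}; for a recent
treatment of the foundations over $\Z$, see~\cite{AM}. Call a cobordism
\emph{definite} if it is built from two-handles, its ends are rational
homology spheres, and its intersection form is negative definite.

\begin{itemize}
\item[(F1)] For a rational homology sphere,
$\HFinf(Y,\spinct)\cong\Z[U,U^{-1}]$. The group $\HFp(Y,\spinct)$ vanishes
in all sufficiently low degrees, and the natural map
$\pi\colon\HFinf(Y,\spinct)\to\HFp(Y,\spinct)$ is an isomorphism in all
sufficiently high degrees. For lens spaces $\pi$ is onto, and
$\HFp(S^3)=\Tower$. See \cite[Section 3 and Theorem 10.1]{HolDiskTwo}.

\item[(F2)] A definite cobordism $W$ with a $\SpinC$ structure $\spinc$
induces $\Z[U]$-module maps $F^\infty_{W,\spinc}$ and $F^+_{W,\spinc}$.
They commute with $\pi$, are defined up to a common sign, and have degree
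$(c_1(\spinc)^2+b_2(W))/4$ \cite[Theorems 1.1 and 7.1]{HolDiskFour}. The
map $F^\infty_{W,\spinc}$ is an isomorphism
\cite[Proposition 9.4]{AbsGraded}.

\item[(F3)] Up to this sign, the maps of definite cobordisms satisfy the
composition law and the blow-up formula \cite[Section 3]{HolDiskFour}:
\[
F_{W_1\cup W_2,\spinc}=F_{W_2,\spinc|W_2}\circ F_{W_1,\spinc|W_1},
\qquad
F_{W\#\mCP,(\spinc,k)}=U^{(k^2-1)/8}F_{W,\spinc}.
\]
Here the odd integer $k$ is the value of $c_1$ on the exceptional sphere.
There is no sum in the first formula because $\SpinC$ structures glue
uniquely along a rational homology sphere.

\item[(F4)] Let $Y_0$ and $Y_{-1}$ be the surgeries on a framed knot in
$Y$, with the given framing and with the framing one lower. There is an
exact triangle of $\Z[U]$-modules
\[
\HFp(-Y_{-1})\xrightarrow{\ A\ }\HFp(-Y)\xrightarrow{\ B\ }\HFp(-Y_0)
\xrightarrow{\ C\ }\HFp(-Y_{-1}).
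\]
For some choice of signs, $A=\sum_\spinc\pm F^+_{W_1,\spinc}$ and
$B=\sum_\spinc\pm F^+_{W_2,\spinc}$. Here $W_1$ is the trace of the
surgery from $Y$ to $Y_{-1}$, turned upside down, and $W_2$ is the trace
of the surgery from $-Y$ to $-Y_0$. See \cite[Theorem 9.12]{HolDiskTwo}
and \cite[Section 3]{AbsGraded}.
\end{itemize}

Fix a homogeneous generator of each $\HFinf(Y,\spinct)$, taking $1$ for
$S^3$. Choose the sign in (F2) so that $F^\infty_{W,\spinc}$ sends the
generator to a power of $U$ times the generator. The formulas in (F3) then
hold exactly. We extend each $F^+_{W,\spinc}$ by zero to the other
$\SpinC$ summands. We shall need nothing about the signs in (F4).

Removing a ball from $X(G)$ gives a definite cobordism $W(G)$ from
$-Y(G)$ to $S^3$. Following~\cite{Plumb}, define
\[
T^+_G\colon\HFp(-Y(G))\longrightarrow\Fun(G),
\qquad T^+_G(\xi)(K)=F^+_{W(G),K}(\xi).
\]
By the degree formula, $T^+_G(\xi)$ has finite support and $T^+_G$
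preserves degree. It also respects the splittings by $\SpinC$ structures.
So Theorem~\ref{thm:Main} is a consequence of the following.

\begin{theorem}\label{thm:Precise}
If $G$ is a negative-definite graph with at most one bad vertex, then
$T^+_G$ is an isomorphism onto $\Comb(G)$.
\end{theorem}

For $K_0\in\Char_\spinct(G)$ and $i\in\Z$, let $\Phi_{K_0,i}$ be the
function supported on $\Char_\spinct(G)$ and given there by
\[
\Phi_{K_0,i}(K)=U^{\,i+(K_0^2-K^2)/8}.
\]
These functions satisfy~\eqref{eq:Adj}.

\begin{prop}\label{prop:SetUp}
For any negative-definite graph $G$:
\begin{enumerate}
\item $T^+_G$ maps $\Image\pi$ onto the span of the functions
$\Phi_{K_0,i}$;
\item $\Ker T^+_G$ is annihilated by some power of $U$;
\item $\Image T^+_G\subset\Comb(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $F^\infty_{W(G),K_0}$ takes the $U$-power multiples of the
generator bijectively to the powers of $U$. If it takes $x$ to $U^i$, then
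the degree formula and our choice of signs give
$T^+_G(\pi x)=\Phi_{K_0,i}$. This proves (1). It also shows, by (F1), that
$T^+_G$ is injective in high degrees. The kernel therefore lies in a
bounded range of degrees, which proves (2).

For (3), regard a vertex $u$ as a one-vertex graph, and write
$W(G)=V\cup W(u)$. The $\SpinC$ structures $K$ and $K+2\PD[u]$ have the
same restriction $\spinc$ to $V$, since the sphere $u$ misses $V$. By
(F3), the values of $T^+_G(\xi)$ on these two vectors are the values of
$T^+_u(F^+_{V,\spinc}\xi)$ on their restrictions to $W(u)$. Since $Y(u)$
is a lens space, $F^+_{V,\spinc}\xi$ lies in $\Image\pi$. The
relation~\eqref{eq:Adj} now follows from (1), applied to the graph $u$.
\end{proof}

\subsection{Blowing up a point}

Let $G$ be a negative-definite graph, and let $p$ be a point on the union
of its spheres. We associate two graphs to $p$.
\begin{itemize}
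\item If $p$ is a \emph{smooth point}, lying on one sphere $v$ only, then
$G'$ is obtained by lowering $m(v)$ by one, and $G''=G-v$.
\item If $p$ is a \emph{double point}, lying on $v$ and $w$, then $G'$ and
$G''$ are the deletion and contraction of Corollary~\ref{cor:DelCon}.
\end{itemize}
Let $\lambda$ be the linear functional with $\lambda(u)=1$ if $p$ lies on
the sphere $u$, and $\lambda(u)=0$ otherwise. The graphs $G$ and $G'$ have
the same vertices, and the form of $G'$ is
$x\cdot y-\lambda(x)\lambda(y)$. In particular $G'$ is negative definite.

When we blow up $X(G)$ at $p$, the proper transforms of the spheres are
arranged according to $G'$. The exceptional sphere $E$ meets the transform
of $u$ in $\lambda(u)$ points. Thus $X(G)\#\mCP$ is obtained from the
standard Kirby diagram of $X(G')$ by adding a $(-1)$-framed unknot
$\gamma$, which bounds a disk $D$ pierced $\lambda(u)$ times by the
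component $u$. Let $W_1$ be this two-handle, turned upside down.

In the smooth case, $\gamma$ is a meridian of $v$, and erasing $v$ from
the diagram of $G'$ leaves the diagram of $G''$. In the double case, slide
$v$ over $w$ along an arc in $D$, so that it no longer meets $D$. Then
$\gamma$ is a meridian of $w$. Because $G$ is a forest, $v$ and $w$ lay in
different split parts of the diagram of $G'$, and the arc crosses a
splitting sphere once. Erasing $w$ therefore leaves the connected sum of
those parts along $v$ and $w$, with framing $(m(v)-1)+(m(w)-1)$ on the new
component. This is again the diagram of $G''$.

In both cases, then, $X(G')$ is obtained from $X(G'')$ by attaching a
two-handle whose belt circle is $\gamma$. Turned upside down, this handle
is the trace $W_2$ of zero-framed surgery on $\gamma\subset-Y(G')$. The
subgroup $H_2(X(G'');\Z)\subset H_2(X(G');\Z)$ is $\Ker\lambda$, so $G''$
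is negative definite too. We have obtained definite cobordisms with
\begin{equation}\label{eq:Cobordisms}
W_1\cup W(G')=W(G)\#\mCP,\qquad W_2\cup W(G'')=W(G'),
\end{equation}
and they are the cobordisms of (F4) for the knot $\gamma\subset Y(G')$.

\begin{prop}\label{prop:Diagram}
There is a commutative diagram
\[
\begin{CD}
\HFp(-Y(G)) @>A>> \HFp(-Y(G')) @>B>> \HFp(-Y(G''))\\
@V{T^+_G}VV @V{T^+_{G'}}VV @V{T^+_{G''}}VV\\
\Fun(G) @>{\CA}>> \Fun(G') @>{\CB}>> \Fun(G'')
\end{CD}
\]
whose top row is part of the exact triangle \textup{(F4)}, and where
\[
(\CA\phi)(K)=\sum_{k\text{ odd}}\epsilon(K,k)\,U^{(k^2-1)/8}\,
\phi(K+k\lambda),
\qquad
(\CB\psi)(M)=\sum_{K|X(G'')=M}\epsilon'(K)\,\psi(K).
\]
Here $\epsilon$ and $\epsilon'$ are signs, and
$\epsilon(K+2\PD[u],k+2\lambda(u))=\epsilon(K,k)$ for each vertex $u$ of
$G'$.
\end{prop}

\begin{proof}
A $\SpinC$ structure on $W_1\cup W(G')$ is given by its restriction
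$K\in\Char(G')$ and the odd value $k$ of its Chern class on $E$. Let
$\epsilon(K,k)$ be the sign with which its restriction to $W_1$ occurs in
$A$. Likewise, let $\epsilon'(K)$ be the sign with which $K|W_2$ occurs in
$B$. The class $u$ of $X(G)$ is the sum of its proper transform and
$\lambda(u)E$, so $(K,k)$ restricts to $K+k\lambda$ on the summand $W(G)$.
Both squares now commute by~\eqref{eq:Cobordisms} and (F3). The sums
define finitely supported functions because each element of $\Tower$ is
killed by a power of $U$.

Finally, twisting $(K,k)$ by the class dual to the sphere
$u\subset W(G')$ gives $(K+2\PD[u],k+2\lambda(u))$, and does not change
the restriction to $W_1$.
\end{proof}

\begin{lemma}\label{lemma:Algebra}
The maps $\CA$ and $\CB$ have the following properties.
\begin{enumerate}
\item $\CA$ is injective, and so is its reduction modulo two.
\item $\CB\circ\CA\equiv0\pmod2$.
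\item $\CA$ maps $\Comb(G)$ into $\Comb(G')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With either coefficients, if the kernel is non-zero then it contains
some $\phi\neq0$ with $U\phi=0$. Only the terms $k=\pm1$ contribute to
$\CA\phi$. Choose $L$ in the support of $\phi$ with $L(v)$ maximal. Then
$(\CA\phi)(L+\lambda)=\pm\phi(L)\neq0$, a contradiction.

(2) Since $\lambda$ vanishes on $H_2(X(G'');\Z)$, the terms of
$(\CB\CA\phi)(M)$ are paired by the involution
$(K,k)\mapsto(K+2k\lambda,-k)$. Paired terms agree up to sign.

(3) Write $m'$ and $\PD'$ for weights and duals in $G'$, so that
$m(u)=m'(u)+\lambda(u)^2$ and $\PD[u]=\PD'[u]+\lambda(u)\lambda$. Let
$K\in\Char(G')$ and $r,s\geq0$ satisfy $2(r-s)=K(u)+m'(u)$. Put
$K_1=K+2\PD'[u]$, $k_1=k+2\lambda(u)$ and $L=K+k\lambda$. Then
\[
K_1+k_1\lambda=L+2\PD[u]
\qquad\text{and}\qquad
r-s+\frac{k_1^2-k^2}{8}=\frac{L(u)+m(u)}{2}.
\]
For $\phi\in\Comb(G)$, the relation~\eqref{eq:Adj} at $L$ therefore gives
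\[
U^{r+(k_1^2-1)/8}\,\phi(K_1+k_1\lambda)
=U^{s+(k^2-1)/8}\,\phi(K+k\lambda).
\]
Multiplying by $\epsilon(K_1,k_1)=\epsilon(K,k)$ and summing over $k$, we
get $U^r(\CA\phi)(K_1)=U^s(\CA\phi)(K)$.
\end{proof}

In particular, $\CA\circ T^+_G=T^+_{G'}\circ A$ and the injectivity of
$\CA$ give
\begin{equation}\label{eq:Kernel}
\Image C=\Ker A\subset\Ker T^+_G.
\end{equation}

\subsection{Injectivity and surjectivity}

We prove injectivity by blowing up smooth points, and surjectivity by
blowing up double points. Call a $\Z[U]$-module \emph{divisible} if $U$
acts surjectively on it.

\begin{prop}\label{prop:Injective}
If $G$ is a negative-definite graph with at most one bad vertex, then
$T^+_G$ is injective.
\end{prop}

\begin{proof}
In the diagram of Proposition~\ref{prop:Diagram}, $C=0$ whenever
$\HFp(-Y(G''))$ is divisible. Indeed, $\Image C$ is then divisible, and it
is killed by a power of $U$ by~\eqref{eq:Kernel} and
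Proposition~\ref{prop:SetUp}(2).

We first show that if a negative-definite graph $\Gamma$ has no bad
vertices, then $T^+_\Gamma$ is injective and $\HFp(-Y(\Gamma))$ is
divisible. We use induction on $\sum|m(u)|$, the empty graph being clear.
If a vertex of degree at most one has weight $-1$, blow it down. The
result is negative definite, has no bad vertices, and has the same
boundary. By the blow-up formula, injectivity of its map $T^+$ implies
that of $T^+_\Gamma$.

Otherwise, choose a vertex $v$ of degree at most one, and let $G$ be
obtained by raising its weight by one. Then $G$ has no bad vertices. The
component of $v$ still contains a vertex with $m(u)+d(u)<0$, namely
another leaf, or $v$ itself if it is isolated. The identity
\[
-x\cdot x=\sum_{\text{edges }uu'}(x_u-x_{u'})^2
-\sum_u\bigl(m(u)+d(u)\bigr)x_u^2
\]
shows that $G$ is negative definite. Blow up a smooth point of $v$, so
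that $G'=\Gamma$. The inductive hypothesis applies to $G$ and $G''$. Hence
$C=0$, and $\HFp(-Y(\Gamma))$ is divisible, being an extension of
divisible modules. If $T^+_\Gamma\xi=0$, then $T^+_{G''}B\xi=0$, so
$B\xi=0$ and $\xi=A\eta$ for some $\eta$. Then $\CA T^+_G\eta=0$, so
$\eta=0$ and $\xi=0$.

Now let $G$ have one bad vertex $v$, and blow up a smooth point of $v$.
The graph $G''=G-v$ has no bad vertices, so $C=0$ and $A$ is injective. By
induction on $m(v)+d(v)$, the map $T^+_{G'}$ is injective. Hence so is
$T^+_{G'}\circ A=\CA\circ T^+_G$, and therefore so is $T^+_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Precise} and
Corollary~\ref{cor:DelCon}]
By Propositions~\ref{prop:SetUp} and~\ref{prop:Injective}, it remains to
show that $\Comb(G)\subset\Image T^+_G$. We use induction on the number of
edges.

Suppose that there are none, so that $K^2=\sum K(u)^2/m(u)$. Each
$\Char_\spinct(G)$ contains a vector $K_0$ with $|K_0(u)|\leq|m(u)|$ for
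all $u$. Any other vector in it is reached from $K_0$ by steps
$\pm2\PD[u]$ which do not increase the square. Along such a step,
\eqref{eq:Adj} determines the new value of $\phi$ from the old one. So
$\phi\in\Comb(G,\spinct)$ is determined by $\phi(K_0)$, and is therefore a
linear combination of the $\Phi_{K_0,i}$. These lie in the image by
Proposition~\ref{prop:SetUp}(1).

Now suppose that $vw$ is an edge, and blow up the corresponding double
point. Both $G'$ and $G''$ have fewer edges than $G$. In $G'$, the
quantity $m+d$ drops by two at $v$ and at $w$. In $G''$, its value at the
new vertex is
\[
\bigl(m(v)+d(v)\bigr)+\bigl(m(w)+d(w)\bigr)-4,
\]
so that vertex can be bad only if $v$ or $w$ was. Elsewhere $m+d$ is
unchanged. Thus each of $G'$ and $G''$ has at most one bad vertex, and the
theorem holds for both by induction. Since $T^+_G$ is injective,
\eqref{eq:Kernel} gives $C=0$. This proves Corollary~\ref{cor:DelCon}, and
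shows that $B$ is onto.

Let $\phi\in\Comb(G)$. By Lemma~\ref{lemma:Algebra}(3), we have
$\CA\phi=T^+_{G'}\xi$ for some $\xi$. Lemma~\ref{lemma:Signs} below gives
\[
T^+_{G''}B\xi=\CB\CA\phi=0.
\]
Hence $B\xi=0$, and $\xi=A\eta$ for some $\eta$. Then
$\CA\phi=\CA T^+_G\eta$, and so $\phi=T^+_G\eta$.
\end{proof}

\subsection{Signs}

With coefficients in $\Z/2\Z$, the identity $\CB\CA\phi=0$ just used is
Lemma~\ref{lemma:Algebra}(2). Over $\Z$ it follows from that congruence by
descent, whatever the signs in (F4) may be.

\begin{lemma}\label{lemma:Signs}
Suppose that $T^+_{G'}$ and $T^+_{G''}$ are isomorphisms onto $\Comb(G')$
and $\Comb(G'')$, and that $B$ is onto. Then $\CB\circ\CA$ vanishes on
$\Comb(G)$.
\end{lemma}

\begin{proof}
Since $\Tower$ has no $\Z$-torsion, a function satisfies~\eqref{eq:Adj} as
soon as its double does. Let $\phi\in\Comb(G)$, and write
$\CA\phi=T^+_{G'}\xi$. By Lemma~\ref{lemma:Algebra}(2),
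\[
T^+_{G''}B\xi=\CB\CA\phi=2\psi
\]
for some $\psi\in\Fun(G'')$. Then $\psi\in\Comb(G'')$, so
$\psi=T^+_{G''}B\xi_1$ for some $\xi_1$. It follows that
$B(\xi-2\xi_1)=0$, so $\xi-2\xi_1=A\eta$ for some $\eta$, and
\[
\CA(\phi-T^+_G\eta)=2\,T^+_{G'}\xi_1.
\]
As $\CA$ is injective modulo two, $\phi-T^+_G\eta=2\phi_1$ for some
$\phi_1$, which lies in $\Comb(G)$. Now
$\CB\CA T^+_G\eta=T^+_{G''}BA\eta=0$, and so
$\CB\CA\phi=2\,\CB\CA\phi_1$.

Thus $\CB\CA(\Comb(G))$ is a subgroup of the free abelian group
$\Fun(G'')$ which equals its own double. It is therefore zero.
\end{proof}

\section{An example}
\label{sec:Example}

We illustrate the inductive step for the Brieskorn sphere $\Sigma(2,3,7)$.
Its graph $G$ has a central vertex of weight $-1$, which is bad, joined to
leaves of weights $-2$, $-3$ and $-7$. Blow up the point where the central
sphere meets the sphere of square $-2$. Then $G'$ is the union of an
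isolated vertex of weight $-3$ and the chain $(-3,-2,-7)$, while $G''$ is
the chain $(-3,-5,-7)$. Neither graph has a bad vertex, and the
determinants of their forms have absolute values $3\cdot32=96$ and $95$.
Forgetting gradings, the sequence of Corollary~\ref{cor:DelCon} reads
\[
0\longrightarrow\HFp(-\Sigma(2,3,7))\longrightarrow(\Tower)^{96}
\longrightarrow(\Tower)^{95}\longrightarrow0.
\]
A single step has reduced the theorem for $\Sigma(2,3,7)$ to the theorem
for a lens space and for a connected sum of two lens spaces.

\end{document}
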